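\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}
\title[A Convex Ancestor Inequality for Spanning Trees]{A Convex Ancestor Inequality for Spanning Trees and a Question of Peres and Revelle}
\author{Claude}
\date{Autonomous unpublished manuscript}
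\begin{document}

\begin{abstract}
We compare spanning trees of transitive graphs with those of the complete graph.
First, we prove a family of inequalities, indexed by convex polynomials, all of which are asymptotically attained by the complete graph. They imply that on every large $n$-vertex transitive weighted graph, the mean tree distance between two uniform vertices is at least $1.239\sqrt n$. This improves Cai's bound $\sqrt n-1$ and is within $1.2\%$ of the best possible.
Second, we show that the comparison fails for tails. There are Cayley graphs on which this distance has no Gaussian tail lower bound at scale $\sqrt n$. This answers a question of Peres and Revelle in the negative.
\end{abstract}
\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite connected graph with $n\ge2$ vertices and positive conductances $(c_e)$. Sample a spanning tree $T$ with probability proportional to $\prod_{e\in T}c_e$. Independently, sample two independent uniform vertices $X,Y$, and put
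\[
 D(G)=\EE\, d_T(X,Y),
\]
where $d_T(X,Y)$ counts the edges of the tree path $[X,Y]_T$. We say that $G$ is \emph{transitive} if any vertex can be sent to any other by an automorphism that preserves conductances.

The quadratic ancestor inequality of Cai~\cite[Theorem~1.1]{Cai} bounds the probability that two branches merge at a vertex by the square of the probability that one branch visits it. For transitive graphs it gives $D(G)\ge\sqrt n-1$, which settled a conjecture of Benjamini and Kozma~\cite{BK}. For the complete graph, $D(K_n)\sim\sqrt{\pi n/2}$.

We prove an inequality for transitive graphs that involves arbitrarily many branches and loses nothing on $K_n$. Write $\Comp(T-R)$ for the set of components left after deleting a set $R$ of edges from $T$. With $Z$ a standard Gaussian variable, define
\begin{equation}\label{eq:P-g}
 P_G(t)=\EE\sum_{R\subseteq T}\Bigl(\frac t{\sqrt n}\Bigr)^{|R|}
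 \prod_{C\in\Comp(T-R)}\frac{|C|}{n},
 \qquad g_G(z)=\EE\,P_G(izZ).
\end{equation}
An edge that splits $T$ into $C$ and $C'$ lies on $[X,Y]_T$ with probability $2|C||C'|/n^2$. Hence
\begin{equation}\label{eq:P-prime}
 P_G(0)=1,\qquad P_G'(0)=\frac{D(G)}{2\sqrt n}.
\end{equation}
Both polynomials in \eqref{eq:P-g} have only real zeros (Proposition~\ref{prop:real}), so we may write
\[
 g_G(z)=\prod_j\bigl(1-\beta_j(G)^2z^2\bigr),\qquad \beta_j(G)>0.
\]

\begin{theorem}[Convex ancestor inequality]\label{thm:convex}
Let $G$ run through a sequence of transitive weighted graphs with $n\to\infty$ and $D(G)=O(\sqrt n)$. For every even convex polynomial $\phi$ with $\phi(0)=0$,
\begin{equation}\label{eq:convex}
 \liminf\sum_j\phi\bigl(\beta_j(G)\bigr)\ge\sum_{j=1}^\infty\phi\Bigl(\frac1{\pi j}\Bigr).
\end{equation}
\end{theorem}

Complete graphs give equality in \eqref{eq:convex} for every $\phi$; see Section~\ref{sec:further}. For $\phi(w)=w^2$, the sum on the left is $P_G''(0)/2\le P_G'(0)^2/2$, so the quadratic case alone gives $D(G)^2\ge(4/3-o(1))n$.

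The proof runs a backward heat flow on a stable polynomial with one variable per vertex. The flow ends at $\sin z/z$, whatever the graph. Up to normalization, $P_G$ is the expected characteristic polynomial of the Laplacian of $T$, and its real-rootedness is a case of a theorem of Anari and Oveis Gharan~\cite{AO}, which extends~\cite{MSS}. The stability-preserving operators go back to Lieb and Sokal~\cite{LS}. Purbhoo~\cite{Pur} has recently applied trigonometric operators of a similar kind to spanning forests.

Polynomials of degree six give the following bound.

\begin{theorem}\label{thm:mean}
There is $n_0$ such that every connected transitive weighted graph with $n\ge n_0$ vertices satisfies
\begin{equation}\label{eq:mean}
 \EE\,d_T(X,Y)\ge1.239\sqrt n.
\end{equation}
\end{theorem}

The constant cannot exceed $\sqrt{\pi/2}=1.2533\ldots$, so \eqref{eq:mean} is within $1.2\%$ of optimal. We expect $\sqrt{\pi/2}$ to be the correct constant, but we do not prove this.

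A natural route to that constant is a comparison of distributions. On $K_n$, we have $\PP(d_T(X,Y)>\lambda\sqrt n)\to e^{-\lambda^2/2}$. Peres and Revelle~\cite[Section~10, Question~1]{PR} asked whether the complete graph has the smallest tree in the following sense: given a sequence of transitive graphs, is there a constant $C$ such that
\begin{equation}\label{eq:PR}
 \PP\bigl(d_T(X,Y)>\lambda\sqrt n\bigr)\ge(1+o(1))\,e^{-C\lambda^2}
 \qquad\text{for every }\lambda>0\,?
\end{equation}
The Benjamini--Kozma conjecture is the averaged form of \eqref{eq:PR}. We show that \eqref{eq:PR} itself is false.

\begin{theorem}\label{thm:tail}
There is a sequence of connected simple unweighted Cayley graphs, with $n\to\infty$, such that for every sufficiently large $\lambda$,
\begin{equation}\label{eq:tail}
 \liminf\PP\bigl(d_T(X,Y)>\lambda\sqrt n\bigr)\le\exp\bigl(-\lambda^{2.003}\bigr).
\end{equation}
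In particular, \eqref{eq:PR} fails along this sequence for every $C$.
\end{theorem}

The construction starts from an undirected version of Milnor's example of a Cayley digraph with no Hamiltonian path; see~\cite{Nat}. Connected transitive graphs always contain paths of linear length~\cite{MZ}. The obstruction in Theorem~\ref{thm:tail} comes from connections that the random tree is almost forced to use.

\smallskip
\paragraph{\textbf{Organization of the paper}}
Section~\ref{sec:convex} contains the proof of Theorem~\ref{thm:convex}. Theorems~\ref{thm:mean} and~\ref{thm:tail} are proved in Sections~\ref{sec:mean} and~\ref{sec:tail}; the latter can be read on its own. Section~\ref{sec:further} treats the complete graph and records what remains open.

\section{The convex ancestor inequality}\label{sec:convex}

Let $\HH$ be the open upper half-plane. A polynomial in $y=(y_v)_{v\in V}$ is \emph{stable} if it has no zero in $\HH^V$. Our one external input is the following special case of a theorem on hyperbolic polynomials~\cite[Theorem~3.9]{BGLS}, applied to the homogenization of $J$.

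\begin{theorem}[Bauschke--G\"uler--Lewis--Sendov]\label{thm:input}
Let $J(w,x)$ be a real polynomial of total degree $N$. Suppose that for every real $x$ we have $J(w,x)=\prod_{i=1}^N(w-w_i(x))$ with all $w_i(x)$ real. Then $x\mapsto\sum_i\phi(w_i(x))$ is convex for every convex $\phi:\RR\to\RR$.
\end{theorem}

We need a version for formal power series. For $K(z)=1+\sum_{k\ge1}c_kz^k$ and a polynomial $\phi(w)=\sum_{m\ge1}\phi_mw^m$, write
\[
 \log K(z)=-\sum_{m\ge1}\frac{\tau_m}{m}z^m,\qquad \Tr_\phi K=\sum_m\phi_m\tau_m .
\]
Thus $\Tr_\phi K$ is a polynomial in finitely many $c_k$. It equals $\sum_i\phi(w_i)$ when $K=\prod_i(1-w_iz)$.

\begin{lemma}\label{lem:series}
Let $K(x,z)=1+\sum_{k\ge1}c_k(x)z^k$, where $c_k$ is a real polynomial of degree at most $k$. Suppose that for each real $x\ne0$, the series $zK(x,z)$ is a coefficientwise limit of real polynomials with only real zeros. If $\phi$ is a convex polynomial with $\phi(0)=0$, then $x\mapsto\Tr_\phi K(x,\cdot)$ is convex.
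\end{lemma}
\begin{proof}
If $b$ is real-rooted, then $b(\mathrm d/\mathrm dw)\,w^{N+1}$ is real-rooted or zero, by Rolle's theorem applied to each linear factor of $b$. Let $b\to zK(x,z)$ and rescale $w$. This shows that
\[
 J_N(w,x)=w^N+\sum_{k=1}^N\frac{N(N-1)\cdots(N-k+1)}{N^k}\,c_k(x)\,w^{N-k}
\]
is real-rooted in $w$ for $x\ne0$, and hence also for $x=0$. By Theorem~\ref{thm:input}, the sum of $\phi$ over its roots is convex in $x$. This sum tends to $\Tr_\phi K(x,\cdot)$ as $N\to\infty$.
\end{proof}

Write $\partial_v=\partial/\partial y_v$, $\Delta=\sum_v\partial_v^2$ and $\bar\partial=n^{-1/2}\sum_v\partial_v$. Define
\[
 p(y)=\EE\prod_{uv\in T}(y_u+y_v),\qquad
 F(y)=\EE\sum_{R\subseteq T}\,\prod_{uv\in R}(y_u+y_v)\prod_{C\in\Comp(T-R)}\frac{|C|}n .
\]
For $o\in V$, define $F^o$ in the same way as $F$, but omit the factor $|C|/n$ of the component containing $o$. Then
\begin{equation}\label{eq:operators}
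 \prod_{v\in V}\Bigl(\frac zn+\partial_v\Bigr)p(y)=zF(zy),\qquad
 \prod_{v\ne o}\Bigl(\frac zn+\partial_v\Bigr)p(y)=F^o(zy).
\end{equation}
To see this, fix $T$ and expand the first product. Each vertex either contributes $z/n$ or removes the factor of one incident edge, and no factor is removed twice. Orient each removed edge away from the vertex that removed it. The result is a subforest $T-R$ with one root in each component, and every such rooted forest occurs once. In the second product, $o$ is forced to be a root and contributes no factor.

For an operator $\cL=a\Delta+b\bar\partial^2$ with $a,b\ge0$, put
\[
 \Psi(y,z)=e^{-\cL}\bigl[F(zy)\bigr],\qquad \Psi^o(y,z)=e^{-\cL}\bigl[F^o(zy)\bigr],
\]
where $\cL$ acts on $y$. By \eqref{eq:operators},
\begin{equation}\label{eq:relations}
 \Bigl(\frac zn+\partial_o\Bigr)\Psi^o=z\Psi,\qquad
 \frac1n\sum_{o\in V}\Psi^o=\partial_z(z\Psi).
\end{equation}

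\begin{proposition}\label{prop:real}
For every $y\in\RR^V$, the polynomials $\Psi(y,\cdot)$ and $\Psi^o(y,\cdot)$ have only real zeros. In particular, so do $P_G$ and $g_G$.
\end{proposition}
\begin{proof}
By the matrix-tree theorem, $p(y)$ is a constant multiple of the determinant of the reduced Laplacian with conductances $c_{uv}(y_u+y_v)$. For $y\in\HH^V$, this symmetric matrix has positive definite imaginary part. Thus $p$ is stable.

Let $Q$ be stable, let $y\in\HH^V$, and let $\partial$ be the derivative in a direction $h\in[0,\infty)^V$. All zeros of $s\mapsto Q(y+sh)$ lie in $-\HH$. So $\partial Q(y)/Q(y)$ either vanishes or has negative imaginary part. Hence $\zeta+\partial$ preserves stability whenever $\zeta\ne0$ and $\operatorname{Im}\zeta\le0$. It follows that $1-c\,\partial^2$ preserves stability for $c\ge0$. By Hurwitz's theorem, so does the invertible operator $e^{-c\partial^2}$.

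In view of \eqref{eq:operators}, neither $\Psi$ nor $\Psi^o$ vanishes on $\HH^V\times(-\HH)$. Both equal $1$ at $z=0$. By Hurwitz's theorem again, for real $y$ they have no zero $z\in-\HH$, and their coefficients are real. The last assertion follows from
\begin{equation}\label{eq:Pg-F}
 P_G(t)=F\Bigl(\frac{t\one}{2\sqrt n}\Bigr),\qquad g_G(z)=\bigl(e^{-z^2\bar\partial^2/8}F\bigr)(0).\qedhere
\end{equation}
\end{proof}

The next identity holds for every tree. It takes over the role played in~\cite{Cai} by the fact that two branches merge at exactly one vertex. Write $\sinc x=(\sin x)/x$.

\begin{proposition}\label{prop:sine}
We have
\[
 \Bigl(\prod_{v\in V}\sinc\bigl(z(n^{-1}+\partial_v)\bigr)F\Bigr)(0)=\sinc z.
\]
\end{proposition}
\begin{proof}
For a polynomial $Q$ in one variable, Taylor's formula gives
\[
 \bigl(\sin(\theta+\partial)Q\bigr)(0)=\frac{e^{i\theta}Q(i)-e^{-i\theta}Q(-i)}{2i}.
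\]
Since $T$ is connected, $p$ vanishes at every nonconstant point of $\{i,-i\}^V$. Also $p(\pm i\one)=(\pm2i)^{n-1}$. Therefore $\bigl(\prod_v\sin(z/n+\partial_v)\,p\bigr)(0)=\sin z$. Now write $\sin x=x\sinc x$ and use \eqref{eq:operators}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Pass to a subsequence along which the lower limit in \eqref{eq:convex} is a limit. For $\alpha\in[0,1]$, define $\Psi$ and $\Psi^o$ using
\[
 \cL_\alpha=\frac\alpha6\,\Delta+\frac{1-\alpha}8\,\bar\partial^2 .
\]
Fix a vertex $o$, let $y(\eta,t)=\sqrt n\,\eta\,\one_{\{o\}}+t\one/\sqrt n$, and set
\[
 U_n(\eta,t,z)=\Psi(y(\eta,t),z),\qquad W_n(\eta,t,z)=n^{-1/2}\,\Psi^o(y(\eta,t),z).
\]
We suppress the dependence on $\alpha$.

\emph{Passing to the limit.}
By transitivity, $\partial_vF(0)=D(G)/n=O(n^{-1/2})$. For $y\ge0$, the polynomial $z\mapsto F(zy)$ is real-rooted with nonnegative coefficients, so $F(y)\le\exp(\sum_vy_v\partial_vF(0))$. Given a multi-index $\nu$, take $y_v=\sqrt n$ on its support and $y_v=0$ elsewhere. This gives
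\begin{equation}\label{eq:derivative-bound}
 0\le\partial^\nu F(0)\le C_{|\nu|}\,n^{-|\nu|/2}.
\end{equation}
Equip differential operators with the submultiplicative norm
$\|\sum_\nu d_\nu\partial^\nu\|=\sum_\nu|d_\nu|n^{-|\nu|/2}$.
By \eqref{eq:derivative-bound}, $\mathcal DF(0)=O(\|\mathcal D\|)$ for operators $\mathcal D$ of bounded order. The operators $\Delta$, $\bar\partial$ and $\sqrt n\,\partial_o$ have norm $1$, and
\[
 U_n=\Bigl(\exp\bigl(z\eta\sqrt n\,\partial_o+zt\bar\partial-z^2\cL_\alpha\bigr)F\Bigr)(0).
\]
Hence the coefficient of $z^k$ in $U_n$ is a polynomial in $(\eta,t,\alpha)$ of degree at most $k$, with coefficients bounded uniformly in $n$. Along a further subsequence, $U_n$ converges coefficientwise to a formal series $U$. Put $g_\alpha(z)=U(0,0,z)$.

\emph{The endpoints.}
By \eqref{eq:Pg-F}, $g_0$ is the coefficientwise limit of $g_G$. To identify $g_1$, note that
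\[
 \Bigl\|\sum_v(n^{-1}+\partial_v)^2-\Delta\Bigr\|=O(n^{-1/2}),\qquad
 \Bigl\|\sum_v(n^{-1}+\partial_v)^{2m}\Bigr\|=O(n^{1-m}).
\]
Since $\log\sinc x=-x^2/6+O(x^4)$, the left side of the identity in Proposition~\ref{prop:sine} has the same coefficientwise limit as $(e^{-z^2\Delta/6}F)(0)$. Thus $g_1(z)=\sinc z$. The two sides of \eqref{eq:convex} are therefore $\frac12\Tr_\phi g_0$ and $\frac12\Tr_\phi g_1$. It remains to show that $\Tr_\phi g_\alpha$ is nonincreasing in $\alpha$.

\emph{Monotonicity.}
At $\eta=0$, the point $y(0,t)$ is fixed by all automorphisms. There, transitivity gives $\sqrt n\,\partial_o\Psi=\bar\partial\Psi$ and $n\,\partial_o^2\Psi=\Delta\Psi$. Consequently, at $\eta=0$,
\begin{equation}\label{eq:jets}
 \partial_\eta U=\partial_tU,\qquad
 \partial_\eta\partial_tU=\partial_t^2U,\qquad
 \partial_\alpha U=\tfrac18\,\partial_t^2U-\tfrac16\,\partial_\eta^2U .
\end{equation}
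By \eqref{eq:relations} and transitivity,
\[
 \partial_\eta W_n+\frac z{\sqrt n}W_n=zU_n,\qquad
 W_n(0,t,z)=\frac1{\sqrt n}\,\partial_z\bigl(zU_n(0,t,z)\bigr).
\]
Hence $W_n\to z\int_0^\eta U(\eta',t,z)\dd\eta'$ coefficientwise. Define
\[
 K(x,z)=\int_0^1U(2sx,-x,z)\dd s .
\]
Then $2xzK(x,z)$ is the limit of the polynomials $W_n(2x,-x,z)$, which are real-rooted for real $x$ by Proposition~\ref{prop:real}. Lemma~\ref{lem:series} shows that $x\mapsto\Tr_\phi K(x,\cdot)$ is convex.

At $x=0$, \eqref{eq:jets} gives
\[
 K=g_\alpha,\qquad \partial_xK=0,\qquad
 \partial_x^2K=\tfrac43\,\partial_\eta^2U-2\,\partial_\eta\partial_tU+\partial_t^2U=-8\,\partial_\alpha g_\alpha .
\]
Since the first derivative vanishes, the chain rule yields
\[
 0\le\partial_x^2\Tr_\phi K(x,\cdot)\big|_{x=0}=-8\,\partial_\alpha\Tr_\phi g_\alpha.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:mean}}\label{sec:mean}

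We express the first three even power sums of the $\beta_j$ through the zeros of $P_G$, and then apply Theorem~\ref{thm:convex} twice.

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Put $\sigma=0.434$, so that $1.239^2<2/(3\sigma)$. If the theorem fails, there is a sequence of transitive graphs with $n\to\infty$ for which $A=D(G)/(2\sqrt n)$ satisfies $A^2\le1/(6\sigma)$.

\emph{Power sums.}
By \eqref{eq:P-prime} and Proposition~\ref{prop:real},
\[
 P_G(t)=\prod_i(1+Aa_it),\qquad a_i>0,\qquad\sum_ia_i=1 .
\]
Let $e_k$ be the elementary symmetric functions of the $a_i$. Put $p_k=\sum_ia_i^k$, $q=p_2$ and $s_m=\sum_j(\beta_j/A)^{2m}$. By \eqref{eq:P-g}, the first three elementary symmetric functions of the numbers $(\beta_j/A)^2$ are $e_2$, $3e_4$ and $15e_6$. Newton's identities give $s_1=e_2$, $s_2=e_2^2-6e_4$ and $s_3=e_2^3-9e_2e_4+45e_6$. Since $p_1=1$, these become
\begin{equation}\label{eq:newton}
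\begin{aligned}
 s_1&=\tfrac12(1-q),\\
 s_2&=q-\tfrac12q^2-2p_3+\tfrac32p_4,\\
 s_3&=\tfrac32q^2-\tfrac12q^3+(1-6q)p_3-\tfrac92(1-q)p_4+\tfrac52p_3^2+9p_5-\tfrac{15}2p_6 .
\end{aligned}
\end{equation}

We use two elementary bounds:
\begin{equation}\label{eq:elementary}
 p_3^2\le qp_4,\qquad 0.77\,p_3-3.9975\,p_4+9p_5-7.5\,p_6\le0.05425\,q .
\end{equation}
The first is the Cauchy--Schwarz inequality. For the second, observe that
\begin{multline*}
 7.5a^4-9a^3+3.9975a^2-0.77a+0.05425\\
 =7.5\,(a^2-0.6a+0.083)^2+(0.0525a^2-0.023a+0.0025825).
\end{multline*}
The last quadratic has discriminant $0.000529-0.000542325<0$, so the whole expression is positive. Evaluate it at $a_i$, multiply by $a_i^2$, and sum over $i$.

Pass to a subsequence along which $p_2,\dots,p_6$ converge, and from now on let $q,p_k,s_m$ denote the limits. They still satisfy \eqref{eq:newton} and \eqref{eq:elementary}.

\emph{The lower bound.}
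An even convex $\phi$ is nondecreasing on $[0,\infty)$, so $\phi(\beta_j/A)\ge\phi(\sqrt{6\sigma}\,\beta_j)$. We apply Theorem~\ref{thm:convex} to $\phi(\sqrt{6\sigma}\,\cdot)$. For $m=1,2,3$, the sums $\sum_{j\ge1}(\sqrt{6\sigma}/(\pi j))^{2m}$ equal $\sigma$, $\frac25\sigma^2$ and $\frac8{35}\sigma^3$.

The choice $\phi(w)=w^2$ gives $s_1\ge\sigma$, that is, $q\le0.132$. Now set
\[
 \kappa=3q-0.115\le0.281,\qquad \phi(w)=w^6-\kappa w^4+0.05\,w^2 .
\]
Then $\phi''(w)\ge30w^4-3.372w^2+0.1>0$, because $3.372^2<12$. Hence
\begin{equation}\label{eq:lower}
\begin{aligned}
 s_3-\kappa s_2&\ge\tfrac8{35}\sigma^3-\tfrac25\kappa\sigma^2-0.05\,(s_1-\sigma)\\
 &\ge0.024049-0.2010272\,q .
\end{aligned}
\end{equation}

\emph{The upper bound.}
By \eqref{eq:newton}, \eqref{eq:elementary} and $q\le0.132$,
\begin{align*}
 s_3-\kappa s_2
 &\le0.77\,p_3-(4.3275-2.5q)\,p_4+9p_5-7.5\,p_6+q^3-1.5575q^2+0.115q\\
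 &\le q^3-1.5575q^2+0.16925q .
\end{align*}
Together with \eqref{eq:lower}, this gives
\[
 q^3-1.5575q^2+0.3702772q\ge0.024049 .
\]
On $[0,0.132]$, the derivative of the left side is decreasing, and it exceeds $0.011$ at the right endpoint. So the left side is at most its value at $q=0.132$, which is less than $0.024039$. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:tail}}\label{sec:tail}

We first construct weighted Cayley graphs whose spanning trees almost never contain a path through more than a small fraction of the vertices. We then replace each vertex by a large clique, and each weight by a number of perfect matchings.

Let
\[
 \Gamma=\langle a,b,c\mid a^2=b^2=c^2=(ab)^2=(ac)^3=(bc)^5=1\rangle
\]
be the full symmetry group of the icosahedron. Its $120$ elements correspond to flags, that is, to mutually incident triples consisting of a vertex, an edge and a face. The generators $a$, $b$, $c$ change the vertex, the face and the edge of a flag, respectively.

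In the Cayley graph $H$ with these generators, the flags at a vertex of the icosahedron form a $10$-cycle with alternating labels $b,c$. The flags at an edge form a $4$-cycle labelled $a,b$. The flags at a face form a $6$-cycle labelled $a,c$.

\begin{lemma}\label{lem:icosahedron}
No Hamiltonian path of $H$ contains all the $a$-edges.
\end{lemma}
\begin{proof}
Suppose that one does. Its remaining edges form a matching that covers all flags except the two ends of the path. Each $10$-cycle contains an even number of uncovered flags, so both ends lie at the same vertex $o$ of the icosahedron. At each other vertex, the matching consists of all five $b$-edges or of all five $c$-edges. Call the vertex type $b$ or type $c$ accordingly.

The path contains no $4$-cycle, so no two adjacent vertices have type $b$. It contains no $6$-cycle, so no face has three vertices of type $c$.

Let $v$ be one of the six vertices at distance at least two from $o$. If $v$ had type $c$, the types would alternate around the $5$-cycle of its neighbors, which is impossible. Thus all six have type $b$. But the antipode of $o$ is adjacent to the other five, a contradiction.
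\end{proof}

\begin{proposition}\label{prop:weighted}
For every $j\ge1$ and $\delta>0$, there are positive integer weights $w(g)$ on the $3j$ standard generators of $\Gamma^j$ with the following property. With probability at least $1-\delta$, every path in the weighted spanning tree of the Cayley graph has at most $119^j$ vertices.
\end{proposition}
\begin{proof}
We use a general observation. Multiply the conductances of an edge set $E'$ by $M\to\infty$. The tree law then concentrates on trees with the largest possible number of edges in $E'$. In the limit, the tree consists of weighted spanning trees of the components of $(V,E')$, together with a weighted spanning tree of the graph obtained by contracting those components.

For $j=1$, take $w(a)=M$ and $w(b)=w(c)=1$. For large $M$, the tree contains all $a$-edges with probability at least $1-\delta$, and Lemma~\ref{lem:icosahedron} applies.

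For $j>1$, choose weights on $\Gamma^{j-1}$ and on $\Gamma$ with failure probability at most $\delta/200$. On $\Gamma^{j-1}\times\Gamma$, multiply the former by a large integer $M$. In the limit $M\to\infty$, the tree restricts to a weighted spanning tree on each of the $120$ copies of $\Gamma^{j-1}$, and contracting the copies gives the weighted spanning tree of $\Gamma$. A path meets each copy in at most one segment. Outside an event of probability $121\delta/200$, every path meets at most $119$ copies, in at most $119^{j-1}$ vertices each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Fix $j$, put $k=120^j$ and $\ell=119^j$, and take the weights of Proposition~\ref{prop:weighted} with $\delta=e^{-k}$. Let $W=\sum_gw(g)$. For $N=2^r\ge W$, choose sets $S_g\subseteq\ZZ_2^r$ with $|S_g|=w(g)$. Let $G_{j,N}$ be the Cayley graph of $\Gamma^j\times\ZZ_2^r$ with connection set
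\[
 \{(1,x):x\ne0\}\cup\{(g,x):g\text{ a standard generator},\ x\in S_g\}.
\]
All these elements are involutions. Thus $G_{j,N}$ is a connected simple undirected graph with $n=kN$ vertices. It is partitioned into $k$ cliques $\{h\}\times\ZZ_2^r$, which we call \emph{blocks}. In the next two steps, $j$ is fixed and $N\to\infty$.

\emph{The blocks on the tree path.}
Let $\mathcal E$ be the event that $[X,Y]_T$ meets at most $\ell$ blocks, each in a single segment. We claim that
\begin{equation}\label{eq:blocks}
 \limsup_{N\to\infty}\PP(\mathcal E^c)\le e^{-k}.
\end{equation}

By Wilson's algorithm~\cite[Section~4.1]{LP}, $[X,Y]_T$ has the law of the loop-erasure of a random walk from $X$, taken when the walk first hits $Y$. This remains true if we give the walk one additional choice at each step, that of staying put. Then each step, with probability $N/(N+W)$, goes to a uniform vertex of the current block. Otherwise it jumps to another block. The successive blocks $B_0,B_1,\dots$ form the $w$-weighted walk on $\Gamma^j$, and the sojourn lengths are independent geometric variables with mean of order $N$. We let the walk continue forever, independently of $Y$.

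For fixed $i$, the $i$th sojourn lasts at least $2N^{3/4}$ steps with probability $1-o(1)$. Also with probability $1-o(1)$, it does not visit $Y$ at its start or during its first $N^{3/4}$ steps.

A sojourn that enters the block of $Y$ at a vertex other than $Y$ hits $Y$ with probability exactly $1/(W+1)$. Let $I$ be the index of the sojourn in which $Y$ is first hit. Then $I$ is tight. Up to an error $o(1)$ in total variation, $(B_0,\dots,B_I)$ is the weighted walk on $\Gamma^j$, killed upon crossing an extra pendant edge of conductance $1$ at the block of $Y$. By Wilson's algorithm, the loop-erasure of this killed walk has the law of a path in the weighted spanning tree of $\Gamma^j$. So $\LE(B_0,\dots,B_I)$ has at most $\ell$ terms with probability at least $1-e^{-k}-o(1)$.

It remains to compare the two loop-erasures. Put $m=\lceil N^{1/3}\rceil$. We show by induction on $i$ that the following hold with probability $1-o(1)$.
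\begin{enumerate}
\item From step $N^{3/4}$ of the $i$th sojourn until its end, the current loop-erased path consists of one segment in each block of $\LE(B_0,\dots,B_i)$, in that order.
\item At the end of that sojourn, each of these segments has at least $m$ vertices.
\end{enumerate}

If $B_i$ contains no segment when the sojourn begins, (1) is immediate. Otherwise the old segment has at least $m$ vertices. The walk hits it within $N^{3/4}$ steps, except with probability at most $(1-m/N)^{\lfloor N^{3/4}\rfloor}=o(1)$. This erases the segments in all later blocks and gives (1).

For (2), only the last segment needs checking. It can end with fewer than $m$ vertices only if one of the last $m$ steps of the sojourn lands on one of its first $m$ current vertices. Given the sojourn length, this has probability at most $m^2/N=o(1)$. This completes the induction. Since $I$ is tight, \eqref{eq:blocks} follows.

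\emph{Lengths inside the blocks.}
If $G'$ is a connected subgraph of $G$, then the uniform spanning tree of $G'$ stochastically dominates $T\cap E(G')$; see~\cite[Lemma~10.3]{LP}. Let $G'$ consist of the $k$ cliques and $k-1$ edges joining them. We can then couple $T$ with independent uniform spanning trees $T_1,\dots,T_k$ of the cliques so that every edge of $T$ inside the $i$th block belongs to $T_i$.

Put $\xi_i=(\operatorname{diam}T_i+1)/\sqrt N$. The height of a uniform labelled tree on $N$ vertices exceeds $x\sqrt N$ with probability at most $Ce^{-cx^2}$, for absolute constants $C,c>0$; see~\cite[Theorem~1.2]{ADJ}. Hence $\EE e^{\xi_i^2/C_0}\le e$ for an absolute constant $C_0$.

On $\mathcal E$, the Cauchy--Schwarz inequality gives $d_T(X,Y)^2\le\ell N\sum_{i=1}^k\xi_i^2$. If $\lambda^2\ge2C_0\ell$, then by Markov's inequality,
\[
 \PP\bigl(\mathcal E,\ d_T(X,Y)>\lambda\sqrt{kN}\bigr)
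 \le\PP\Bigl(\sum_{i=1}^k\xi_i^2>2C_0k\Bigr)\le e^{-k}.
\]
Combining this with \eqref{eq:blocks}, we obtain
\begin{equation}\label{eq:level}
 \limsup_{N\to\infty}\PP_{G_{j,N}}\bigl(d_T(X,Y)>\lambda\sqrt n\bigr)\le2\exp(-120^j)
 \quad\text{if }\lambda^2\ge2C_0\,119^j .
\end{equation}

\emph{Choosing the level.}
List all the graphs $G_{j,N}$ in one sequence, in order of size. Given a large $\lambda$, take the largest $j$ with $2C_0\,119^j\le\lambda^2$. Then
\[
 120^j\ge\Bigl(\frac{\lambda^2}{238\,C_0}\Bigr)^{\theta},\qquad
 \theta=\frac{\log120}{\log119}>1.0017 .
\]
Since $2\theta>2.003$, \eqref{eq:level} implies \eqref{eq:tail} for all sufficiently large $\lambda$.
\end{proof}

\section{Further remarks}\label{sec:further}

\subsection{Equality for the complete graph}
A spanning forest of $K_n$ with components of sizes $n_1,\dots,n_k$ lies in $n^{k-2}\prod_in_i$ spanning trees. By Cayley's formula and Stirling's formula,
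\[
 [t^{k-1}]P_{K_n}(t)=\frac{n^{-(k-1)/2}}{k!}\,\frac{n!}{n^n}
 \sum_{\substack{n_1+\dots+n_k=n\\ n_i\ge1}}\ \prod_{i=1}^k\frac{n_i^{n_i}}{n_i!}
 \longrightarrow\frac{(2\pi)^{(1-k)/2}\,\pi^{k/2}}{k!\,\Gamma(k/2)},
\]
where $\Gamma$ now denotes Euler's gamma function. For $k=2m+1$, the limit is $1/((2m+1)!\,(2m-1)!!)$. Thus $g_{K_n}\to\sinc$ coefficientwise, and \eqref{eq:convex} is an equality for every $\phi$. The case $k=2$ recovers $D(K_n)\sim\sqrt{\pi n/2}$.

\subsection{What remains open}
The optimal asymptotic constant in the Benjamini--Kozma bound lies between $1.239$ and $\sqrt{\pi/2}$. By Theorem~\ref{thm:tail}, this gap cannot be closed by proving that $d_T(X,Y)/\sqrt n$ asymptotically dominates the Rayleigh law. The counterexample concerns only large $\lambda$, and it leaves open whether \eqref{eq:PR} holds for $\lambda\le1$.

\end{document}
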